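\documentclass[prl,twocolumn,amsmath,amssymb,floatfix,aps,10pt]{revtex4-1}

\newcommand{\ket}[1]{\ensuremath{\left|#1\right\rangle}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\eb}{\epsilon_\mathrm{b}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Spin-Symmetric Orbital Feshbach Resonances with Independent Singlet and Triplet Control in $^{173}$Yb}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict orbital Feshbach resonances between the $^1\mathrm{S}_0$ and $^3\mathrm{P}_0$ states of $^{173}$Yb that occur at zero magnetic field and keep an exact SU(2) spin symmetry. They are induced by static tensor light shifts of the nuclear spin. The magnetic resonance tunes one scattering length and suppresses elastic spin exchange. Here the exchange stays elastic and isotropic, and the singlet and triplet scattering lengths are tuned separately. We solve the multichannel extension of the standard collision model in closed form and prove that these lengths can take any two different values, including zero and infinity, with level splittings of order $h\times10$\,kHz. Two beams with crossed polarizations give separate singlet and triplet resonances, with effective ranges comparable to that of the magnetic resonance, and reverse the sign of the exchange.
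\end{abstract}

\maketitle

Control of the scattering length by a Feshbach resonance underlies most experiments on strongly interacting quantum gases \cite{Chin}. For quantum magnetism, more is needed: the spin-dependent part of the interaction should be adjustable as well, and the control field should leave the spin symmetry intact. Alkaline-earth-like fermions provide a natural setting. Their $^1\mathrm{S}_0$ (\ket{g}) and $^3\mathrm{P}_0$ (\ket{e}) orbitals are coupled by an SU($N$)-symmetric exchange of nuclear spins \cite{Scazza,Cappellini14}, which is the ingredient of Kondo-type models \cite{Gorshkov}.

The orbital Feshbach resonance was predicted by Zhang \emph{et al.} \cite{Zhang15} and observed in $^{173}$Yb by H\"ofer \emph{et al.} \cite{Hofer} and Pagano \emph{et al.} \cite{Pagano}. It has since been used to form molecules \cite{Cappellini19}, found in $^{171}$Yb \cite{Bettermann}, and described by quantum defect theory \cite{Cheng,Xiao}. Every combination of two different nuclear spin states has such a resonance, at a field that depends on $\Delta m_F$. However, the closed channel is the spin-exchanged partner of the open channel. The field that produces the resonance therefore breaks the spin symmetry and removes elastic spin exchange.

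Several methods address this limitation. Confinement-induced resonances enhance the exchange in reduced dimensions \cite{Zhang16,Riegger}, and a recent lattice-shaking proposal shifts the singlet and triplet interaction energies by a common amount \cite{Xu}. Raman or clock coupling can move the orbital resonance to zero field \cite{Deng}. Closest to the present work, Yang, Chen, and Zhang \cite{Yang} proposed inducing resonances by ac Stark shifts while keeping two pseudospin states degenerate. We adopt this idea. Their schemes use the $^3\mathrm{P}_2$ level and give an exchange that is in general anisotropic, with couplings that vary together with the laser intensity.

In this Letter, we show that the orbital resonance can be extended to control the full spin-isotropic interaction of the two clock states in free space. To our knowledge, no earlier scheme for these states combines an exact spin symmetry with independent, unrestricted tuning of both scattering lengths. The results are theoretical, and they hold within the collision model specified below.

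Off-resonant light polarized along an axis $k$ shifts the nuclear spin states ($I=5/2$) by a term proportional to $I_k^2$, with a sign set by the detuning \cite{Burba}. The two orbitals are addressed by different wavelengths. Noninterfering beams polarized along $x$, $y$, or $z$ thus produce, up to constants,
\begin{equation}
h_\gamma=Q_\gamma I_z^2+Q'_\gamma\,(I_x^2-I_y^2),\qquad \gamma=g,e.
\label{eq:h}
\end{equation}
We label the six spin states as $\ket{\uparrow,j}=\ket{m_j}$ and $\ket{\downarrow,j}=\ket{-m_j}$, with $(m_1,m_2,m_3)=(\frac52,\frac12,-\frac32)$. As in nuclear quadrupole resonance \cite{Abragam}, $h_\gamma$ then consists of two identical real blocks, built from $I_z^2=\frac14\diag(25,1,9)$ and
\begin{equation}
I_x^2-I_y^2=\begin{pmatrix}0&\sqrt{10}&0\\ \sqrt{10}&0&3\sqrt2\\ 0&3\sqrt2&0\end{pmatrix}.
\label{eq:W}
\end{equation}
A common rotation of the pseudospins $\uparrow,\downarrow$ of all atoms commutes with $h_g$ and $h_e$. It is also an element of SU(6), so it commutes with the interactions. This SU(2) symmetry holds for any atom number and any SU(6)-invariant potentials, and it requires no adjustment of the intensities.

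Each orbital splits into three doublets, and we place the atoms in the lowest one. Their low-energy interorbital collisions are described by the scattering length operator
\begin{equation}
\frac{a_S+3a_T}{4}+(a_T-a_S)\,\mathbf{s}_g\cdot\mathbf{s}_e,
\end{equation}
where $S$ and $T$ refer to the pseudospin singlet and triplet. At weak coupling, the exchange is antiferromagnetic for $a_S<a_T$. The upper doublets provide eight closed channels in each sector.

To determine $a_S$ and $a_T$, we extend the model of Refs.~\cite{Zhang15,Hofer} to all spin states. Let the operator $\hat a$ equal $a_+$ on antisymmetric and $a_-$ on symmetric states of the two nuclear spins. The radial wave function of the pair is free at distances $r>\ell$ and obeys
\begin{equation}
\psi(\ell)=(\ell-\hat a)\,\psi'(\ell).
\label{eq:bc}
\end{equation}
For $\ell=0$ this is the usual contact interaction. The choice $\ell=118\,a_0$, with $a_0$ the Bohr radius, includes the leading van der Waals correction \cite{SM}. For numerical values we use this $\ell$, together with $a_+=1878\,a_0$ and $a_-=220\,a_0$ \cite{Hofer}. The shallow dimer of atoms of mass $m$ then has binding energy $\eb=\hbar^2/[m(a_+-\ell)^2]=h\times6.7$\,kHz. A closed channel with threshold $\epsilon$ enters through the function
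\begin{equation}
R(\epsilon)=\frac{1-\sqrt{\epsilon/\eb}}{1-\lambda\sqrt{\epsilon/\eb}},\qquad \lambda=\frac{a_--\ell}{a_+-\ell}.
\label{eq:R}
\end{equation}

Let $\va_i$ and $\vb_j$ be the real unit eigenvectors of the $3\times3$ blocks of $h_g$ and $h_e$. The channel $(i,j)$ has threshold $\epsilon_{ij}$, measured from the open channel $o$, and we associate with it the vector $\vv_{ij}=\va_i\times\vb_j$. Each nine-channel problem reduces exactly \cite{SM} to a $3\times3$ condition for one unknown $F$,
\begin{equation}
\det\Big[F\,\vv_o\vv_o^\T+\sum_{(i,j)\neq o}f_{ij}\,\vv_{ij}\vv_{ij}^\T\Big]=0.
\label{eq:det}
\end{equation}
Here $f_{ij}=R(\epsilon_{ij})$ for the triplet and $f_{ij}=1/R(\epsilon_{ij})$ for the singlet. Equation~\eqref{eq:det} is linear in $F$, and its two solutions $F_T$ and $F_S$ give
\begin{equation}
a_T=a_-+\frac{a_+-a_-}{1-F_T},\qquad a_S=a_+-\frac{a_+-a_-}{1-F_S}.
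\label{eq:a}
\end{equation}
The same determinant yields the spectrum of a harmonically trapped pair \cite{SM}.

The known resonance is recovered when $h_g$ and $h_e$ commute. If their lowest doublets coincide, $(a_S,a_T)=(a_+,a_-)$ and nothing is tuned. Otherwise, the open channel couples only to its exchanged partner at some energy $\delta$, and $F_T=1/F_S=-R(\delta)$. Both scattering lengths then equal that of the magnetic resonance at Zeeman splitting $\delta$, which we call $a_M(\delta)$. Its pole lies at $\delta=h\times24$\,kHz, or 43\,G for $\Delta m_F=5$, close to the zero-energy value of 42\,G calculated in Ref.~\cite{Hofer}. In this commuting case all four pseudospin combinations are resonant at once, but the exchange vanishes.

A tunable exchange thus requires $[h_g,h_e]\neq0$. Our main result is that such shifts give access to every interaction with nonzero exchange.

\emph{Theorem.} Let $a_->\ell$ and $1/30\le\lambda\le1/8$. Choose any two different values in $\mathbb{R}\cup\{\infty\}$. Then there are shifts of the form \eqref{eq:h} for which $a_S$ and $a_T$ in the model \eqref{eq:bc} take exactly these values. In each orbital, both upper doublets can be placed between $\eb/4$ and $3\eb/2$ above the lowest one.

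The hypothesis holds throughout $0\le\ell\le118\,a_0$, both for the scattering lengths above and for the revised values $a_+=2012\,a_0$ and $a_-=193\,a_0$ of Ref.~\cite{Xiao}. The theorem includes pure exchange ($a_S=-3a_T$) of either sign and any strength. It also includes a resonant singlet with a noninteracting triplet, and the reverse. Pairs with $a_S=a_T$ can be approached arbitrarily closely.

The proof \cite{SM} uses two kinds of shallow molecule, both antisymmetric in the nuclear spins. If the atoms occupy different doublets, the molecule exists as a pseudospin singlet and as a triplet. If they occupy the same doublet, it exists only as a singlet. The two orbital splittings allow one molecule of each kind to be brought to threshold together. The first sets $a_T$, and the second then moves $a_S$.

This construction uses nearly commuting shifts, for which the resonances are narrow. Broad resonances are obtained with one beam per orbital and crossed polarizations,
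\begin{equation}
h_g=-Q\,I_z^2,\qquad h_e=-Q\,I_x^2,\qquad Q>0.
\label{eq:crossed}
\end{equation}
The closed thresholds are $nQ$ with $n=4,6,8,10,12$. Writing $f_n$ for the corresponding values of $f_{ij}$, Eq.~\eqref{eq:det} becomes
\begin{align}
45F={}&\frac{20\,(f_4-f_6+f_8+f_{10}-2f_{12})^2}{10f_4+5f_6+4f_8+f_{10}+4f_{12}}\nonumber\\
&-\left(2f_4+4f_6+5f_8+20f_{10}+20f_{12}\right).
\label{eq:F}
\end{align}

\begin{table}[t]
\caption{Scattering lengths for crossed polarizations, evaluated from Eqs.~\eqref{eq:a} and \eqref{eq:F}. The last digits are not meaningful as predictions, given the spread of the published values of $a_\pm$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$Q/\eb$ & $Q/h$ (kHz) & $F_T$ & $F_S$ & $a_T/a_0$ & $a_S/a_0$\\ \hline
0.300 & 2.0 & 0.881 & 1.616 & 14\,000 & 4600\\
0.331 & 2.2 & 1 & 1.40 & $\infty$ & 6100\\
0.434 & 2.9 & 1.36 & 1 & $-4400$ & $\infty$\\
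0.500 & 3.4 & 1.570 & 0.857 & $-2700$ & $-9700$\\
1 & 6.7 & 2.954 & 0.448 & $-630$ & $-1100$\\
2 & 13.5 & 5.029 & 0.251 & $-190$ & $-340$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows a triplet resonance at $Q=h\times2.2$\,kHz and a singlet resonance at $Q=h\times2.9$\,kHz. Their effective ranges are about $-1300\,a_0$ and $-970\,a_0$, compared with $-940\,a_0$ for the magnetic resonance in the same model \cite{SM}. The nearest closed channel lies $h\times9$\,kHz and $h\times12$\,kHz above threshold, respectively, and collision energies must stay below this gap. In the last three rows $a_S<a_T$, so the naturally ferromagnetic exchange of $^{173}$Yb has changed sign.

The model omits spontaneous emission and any dependence of the light shifts on the interatomic distance. Crossed polarizations are favorable with respect to spontaneous emission, because the occupied states are dark on a transition to an excited hyperfine level $F'=3/2$. For \ket{g} atoms at the singlet resonance we estimate a photon scattering rate of about $2\,\mathrm{s}^{-1}$ \cite{SM}. Decay of the closed channels will round off the narrow resonances used in the proof, and the theorem gives no lower bound on their widths. It therefore does not determine the range accessible at a given loss rate. As in other two-orbital schemes, the \ket{e} atoms should be dilute or pinned to avoid inelastic collisions with one another.

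In conclusion, replacing the Zeeman shift by noncommuting tensor shifts turns the orbital Feshbach resonance into a control of both the direct and the exchange interaction. The spin symmetry needed for Kondo physics is retained, and neither tight confinement nor lattice modulation is required. Together with state-dependent lattices \cite{Riegger}, this may allow the sign and strength of the Kondo coupling to be varied in a single isotope.

\onecolumngrid
\newpage
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\begin{center}
\textbf{Supplemental Material}\\ \bigskip
\textbf{\large Spin-Symmetric Orbital Feshbach Resonances with Independent Singlet and Triplet Control in $^{173}$Yb}
\end{center}

\section{Multichannel model in free space and in a trap}

The orbital label distinguishes the two atoms. The internal space of the pair is the product of the pseudospin space $\mathbb{C}^2\otimes\mathbb{C}^2$ and the doublet space $\mathbb{C}^3\otimes\mathbb{C}^3$, and exchanging the nuclear spins swaps the factors in both. Let $P$ project onto the antisymmetric part of the doublet space. In the triplet and singlet sectors,
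\begin{equation}
\hat a_T=a_-+(a_+-a_-)P,\qquad \hat a_S=a_++(a_--a_+)P.
\end{equation}
It suffices to treat the triplet, since the singlet follows from $a_+\leftrightarrow a_-$.

For $r>\ell$ the channels $\va_i\otimes\vb_j$ decouple. At zero energy, the open component is proportional to $r-a$, where $a$ is the scattering length sought. A closed component is proportional to $\exp(-r\sqrt{m\epsilon_{ij}}/\hbar)$. In both cases
\begin{equation}
\psi_{ij}(\ell)=(\ell-A_{ij})\,\psi'_{ij}(\ell),\qquad A_o=a,\qquad A_{ij}=\ell+\frac{\hbar}{\sqrt{m\epsilon_{ij}}}\quad\text{for }(i,j)\neq o.
\label{eq:A}
\end{equation}
With $\hat A=\diag(A_{ij})$, Eq.~\eqref{eq:bc} has a nonzero solution if and only if $\det(\hat A-\hat a_T)=0$. This determinant has degree at most one in $a$. A solution without an open component would make it vanish for every $a$. Hence, unless it vanishes identically, its unique root in $\mathbb{R}\cup\{\infty\}$ is the scattering length.

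Define the $3\times9$ matrix $V$ by $V(\va\otimes\vb)=\va\times\vb$, so that $V^\T V=2P$ and $VV^\T=2$. The identity $\det(1-XY)=\det(1-YX)$ gives
\begin{align}
\det(\hat A-\hat a_T)&=\det(\hat A-a_-)\,\det\left[\frac12V\left(1-\frac{a_+-a_-}{\hat A-a_-}\right)V^\T\right]\nonumber\\
&=\frac18\prod_{ij}(A_{ij}-a_-)\;\det\left[\sum_{ij}\frac{A_{ij}-a_+}{A_{ij}-a_-}\,\vv_{ij}\vv_{ij}^\T\right].
\label{eq:identity}
\end{align}
For a closed channel, the ratio in the last bracket is $R(\epsilon_{ij})$. For the open channel we call it $F_T$. Interchanging $a_\pm$ inverts all ratios, which proves Eqs.~\eqref{eq:det} and \eqref{eq:a}. At a pole of some $f_{ij}$, Eq.~\eqref{eq:det} is to be multiplied by the vanishing prefactor in Eq.~\eqref{eq:identity}.

The length $A_{ij}$ is the scattering length at which a single channel has a bound state at $-\epsilon_{ij}$. The effective range expansion gives this length as $\hbar/\sqrt{m\epsilon}+r_0/2+O(\sqrt\epsilon)$, where $r_0$ is the single-channel effective range on resonance. For a van der Waals potential, $r_0=1.395\,(mC_6/\hbar^2)^{1/4}$ \cite{Flambaum}. With $C_6=2561$\,a.u. \cite{Porsev}, this fixes $\ell=r_0/2\simeq118\,a_0$. As in Refs.~\cite{Cheng,Xiao}, the threshold splittings are neglected at the short distances where the exchange acts.

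In an isotropic state-independent trap of frequency $\omega$, and for $\ell=0$, Eq.~\eqref{eq:A} is replaced in all nine channels by the relation of Busch \emph{et al.} \cite{Busch},
\begin{equation}
\frac1{A_{ij}}=\sqrt{\frac{2m\omega}{\hbar}}\,\frac{\Gamma(-\nu_{ij})}{\Gamma(-\nu_{ij}-1/2)},\qquad \nu_{ij}=\frac{E-\epsilon_{ij}}{2\hbar\omega}.
\end{equation}
The zeros of Eq.~\eqref{eq:identity} then give the interaction energies $E$. For commuting shifts the $3\times3$ matrix is diagonal, and each entry reproduces the two-channel condition of Ref.~\cite{Hofer} at zero effective range.

Doublets are the largest degenerate manifolds that spin-dependent shifts linear or quadratic in $\mathbf I$ can provide. A purely linear shift has no degeneracy. Otherwise, choose principal axes such that the coefficient of $I_x^2-I_y^2$ is nonzero. The eigenvalue equation then determines the component $m_F+2$ from those below it, so an eigenvector is fixed by its two lowest components.

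\section{Independent tuning of the scattering lengths}

Here we prove the theorem. Energies are in units of $\eb$, and $R_{ij}=R(\epsilon_{ij})$. With $\xi=\sqrt\epsilon-1$,
\begin{equation}
-\frac1{R(\epsilon)}=\frac{1-\lambda}{\xi}-\lambda,\qquad R'(\epsilon)=-\frac{1-\lambda}{2\sqrt\epsilon\,(1-\lambda\sqrt\epsilon)^2}.
\label{eq:Rprop}
\end{equation}
The denominator of $R'$ increases for $\sqrt\epsilon<1/(3\lambda)$. Thus $R$ is finite, strictly decreasing, and strictly convex on $0<\epsilon<7$, and it vanishes only at $\epsilon=1$. All closed thresholds below lie in this interval.

Let $H(\eta)$ be the $3\times3$ block of $I_z^2+\eta(I_x^2-I_y^2)$ for small $\eta$, shifted and scaled to have eigenvalues $(1,0,1-s)$. The eigenvectors are labeled by continuation from the basis vectors $\ee_1,\ee_2,\ee_3$ at $\eta=0$. Second-order perturbation theory with Eq.~\eqref{eq:W} gives $s(\eta)=\frac23-\frac{70}{27}\eta^2+O(\eta^4)$. We use the shifts
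\begin{equation}
h_g=\Delta_g\,[1-H(\eta)],\qquad h_e=\Delta_e\,H(\eta+\theta).
\end{equation}
The open channel is $o=(1,2)$, and $\epsilon_{11}=\Delta_e$. At $\theta=0$ and $\Delta_e=1$, the thresholds are
\begin{equation}
(\epsilon_{ij})=\begin{pmatrix}1&0&1-s\\ \Delta_g+1&\Delta_g&\Delta_g+1-s\\ s\Delta_g+1&s\Delta_g&s\Delta_g+1-s\end{pmatrix}.
\label{eq:thresholds}
\end{equation}
We work near such points with $1<\Delta_g<3/2$ and small $\eta$. There, $\epsilon_{11}$ is the only threshold equal to 1, so all other closed-channel $f_{ij}$ are finite and nonzero. The bounds on the splittings stated in the theorem also hold.

In both steps below, $(\Delta_g,\Delta_e)$ is an analytic function of $\theta$ and two coordinates. After multiplication by suitable factors, the two determinants have the form $C_1F+C_0$, with coefficients that are analytic at $\theta=0$ and do not both vanish. Their roots are then analytic maps into the projective line. Suppose that at $\theta=0$ the target $(a_T,a_S)$ is attained with nonzero Jacobian in the two coordinates. By the implicit function theorem, it is then attained exactly for all sufficiently small $\theta\neq0$. It therefore suffices to study the limit $\theta\to0$.

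\medskip
\emph{Step 1: all but two values of $a_T$.} Set $\eta=0$. Define $\Delta^*$ as the value of $\Delta_g$ at which $R_{13}+R_{31}=0$ in Eq.~\eqref{eq:thresholds}. Since $\epsilon_{13}=1/3$, Eq.~\eqref{eq:Rprop} gives
\begin{equation}
\frac1{\xi_{31}}=\frac{3+\sqrt3}{2}+\frac{2\lambda}{1-\lambda},\qquad \Delta^*=\frac32\left[(1+\xi_{31})^2-1\right].
\label{eq:star}
\end{equation}
Thus $\Delta^*$ decreases from $1.485$ at $\lambda=1/30$ to $1.345$ at $\lambda=1/8$, and $4/3<\Delta^*<3/2$. It follows that $R_{23}+R_{32}<R(5/3)+R(8/9)<0$. Hence $f_{23}+f_{32}\neq0$ in both sectors.

With $p=\sqrt{10}/6$ and $q=3/\sqrt2$, the eigenvectors are $\va_i=\ee_i$ and
\begin{align}
\vb_1&=\left(1-\tfrac12p^2\theta^2,\ p\theta,\ \tfrac12pq\theta^2\right)+O(\theta^3),\nonumber\\
\vb_2&=\left(-p\theta,\ 1,\ -q\theta\right)+O(\theta^2),\\
\vb_3&=\left(-\tfrac32pq\theta^2,\ q\theta,\ 1-\tfrac12q^2\theta^2\right)+O(\theta^3).\nonumber
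\end{align}
Introduce real coordinates $x$ and $z$ by
\begin{equation}
R_{13}+R_{31}=\theta^2x,\qquad R_{11}=\theta^2p^2z.
\end{equation}
Since $R'\neq0$, these equations determine $(\Delta_g,\Delta_e)$ analytically near $(\Delta^*,1)$. Divide the second row and the second column of the matrix in Eq.~\eqref{eq:det} by $\theta$. At $\theta=0$ it becomes
\begin{equation}
\begin{pmatrix}
f_{23}+f_{32} & p(f_{32}-f_{31}) & 0\\
p(f_{32}-f_{31}) & \ \tilde x+p^2(f_{32}-f_{31})+q^2(u+y/4)\ & q(u-y/2)\\
0 & q(u-y/2) & u+c+y
\end{pmatrix},
\end{equation}
where $u=F+f_{31}$ and $c=f_{21}-f_{31}\neq0$. The quantities $\tilde x$ and $y$ are the limits of $(f_{13}+f_{31})/\theta^2$ and $\theta^2p^2f_{11}$. For the triplet, $\tilde x=x$ and $y=0$. For the singlet, $\tilde x=-x/R_{31}^2$ and $y=1/z$. The determinant is linear in $f_{11}$, so multiplying the singlet determinant by $z$ removes its pole at $z=0$.

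Eliminating the first row and column gives
\begin{equation}
Xc+u(X+c)+y\left(X+\frac c4+\frac{9u}4\right)=0,\qquad
q^2X=\tilde x+p^2\frac{(f_{32}-f_{31})(f_{23}+f_{31})}{f_{23}+f_{32}}.
\label{eq:limit}
\end{equation}
For the triplet, $u_T=-X_Tc_T/(X_T+c_T)$. This is a nondegenerate M\"obius function of $x$ and is independent of $z$. It takes every value except $-c_T$, which corresponds to $F_T=-R_{21}$. Hence $x$ can be chosen to give any $a_T$ other than $a_M(\delta_1)$, where $\delta_1=1+\Delta^*$.

For the singlet, direct substitution gives $X_S=-X_T/R_{31}^2$ and $c_S=-c_T/(R_{21}R_{31})$. Setting $F_S=1/F_T$ gives $u_S=u_T/(R_{31}F_T)$, and then
\begin{equation}
X_Sc_S+u_S(X_S+c_S)=-\frac{X_Tc_T+u_T(X_T+c_T)}{R_{31}^2R_{21}F_T}.
\end{equation}
The singlet equation with $y=0$ therefore has the root $F_S=1/F_T$, which means $a_S=a_T$. For finite $z$, its root is
\begin{equation}
u_S=-\frac{zX_Sc_S+X_S+c_S/4}{z(X_S+c_S)+9/4}.
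\end{equation}
This M\"obius function of $z$ has determinant $(X_S-c_S/2)^2$. If $X_S\neq c_S/2$, it takes every value except its limit at $z=\infty$. Every $a_S\neq a_T$ is then attained. The Jacobian with respect to $(x,z)$ is triangular, with nonzero diagonal entries.

If $X_S=c_S/2$, the root at $y=0$ is $u_S=-c_S/3$. This case therefore occurs only for $a_T=a_M(\delta_2)$, where
\begin{equation}
\frac{3}{R(\delta_2)}=\frac2{R_{31}}+\frac1{R_{21}},\qquad\text{equivalently}\qquad
\frac3{\sqrt{\delta_2}-1}=\frac2{\xi_{31}}+\frac1{\xi_{21}}.
\end{equation}
In particular, $\delta_2<\epsilon_{21}=\delta_1$. By Eq.~\eqref{eq:star}, both $\xi_{31}$ and $\xi_{21}$ decrease with $\lambda$, and so does $\delta_2$. At $\lambda=1/8$ we have $1/\xi_{31}=2.6517$ and $1/\xi_{21}=1.8824$, giving $\delta_2=2.009$. Both exceptional values thus satisfy
\begin{equation}
2<\delta_2<\delta_1<5/2.
\end{equation}

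\emph{Step 2: the remaining values.} Let the target be $a_T=a_M(\delta)$ with any $\delta\in(2,5/2)$, and start from $\Delta_g=\delta-1$. The two sums
\begin{equation}
R_{23}+R_{32}=R(\Delta_g+1-s)+R(s\Delta_g),\qquad R_{13}+R_{31}=R(1-s)+R(s\Delta_g+1)
\end{equation}
are strictly convex in $s$, so each has at most two zeros. Since $s(\eta)$ is not constant, we can fix an arbitrarily small $\eta$ at which neither vanishes. Then $d_1=f_{23}+f_{32}$ and $d_2=f_{13}+f_{31}$ are finite and nonzero in both sectors. In the basis $\va_i$ we have $\vv_{11}=\theta\,\mathbf t+O(\theta^2)$, with $\mathbf t=(0,t_2,t_3)$. As $t_3\to p$ for $\eta\to0$, we may also assume $t_3\neq0$.

Use the coordinates $\Delta_g$ and $z$, where now $R_{11}=\theta^2z$. At $\theta=0$ the triplet matrix is $\diag(d_1,d_2,F+f_{21})$. Hence $F_T=-R(\Delta_g+1)$, which has the target value, has nonzero derivative in $\Delta_g$, and is independent of $z$. The singlet matrix contains the additional term $\mathbf t\mathbf t^\T/z$, so
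\begin{equation}
F_S=-\frac1{R(\Delta_g+1)}-\frac{d_2t_3^2}{zd_2+t_2^2}.
\end{equation}
As $z$ runs over $\mathbb R$, the last term takes every nonzero value, including $\infty$. Again every $a_S\neq a_T$ is attained with nonzero Jacobian. Applying this to $\delta=\delta_1$ and $\delta=\delta_2$ completes the proof. \hfill$\square$

\section{Crossed polarizations}

For Eq.~\eqref{eq:crossed}, both orbitals have levels $(0,6,4)\,Q$ and the open channel is $(1,1)$. The eigenvectors are $\va_i=\ee_i$ and $\vb_j=O\ee_j$, where
\begin{equation}
O=\frac14\begin{pmatrix}1&\sqrt{10}&\sqrt5\\ \sqrt{10}&-2&\sqrt2\\ \sqrt5&\sqrt2&-3\end{pmatrix}=2\nn\nn^\T-1,\qquad \nn=\frac{(\sqrt5,\sqrt2,1)}{\sqrt8}.
\end{equation}
This is verified using Eq.~\eqref{eq:W} and $2I_x^2=\frac{35}4-I_z^2+(I_x^2-I_y^2)$. Write $\ee_i=n_i\nn+\mathbf p_i$ with $\mathbf p_i\perp\nn$. Then
\begin{equation}
\vv_{ij}=-\nn\times\mathbf w_{ij}-\mathbf p_i\times\mathbf p_j,\qquad \mathbf w_{ij}=n_i\mathbf p_j+n_j\mathbf p_i.
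\end{equation}
The component along $\nn$ is antisymmetric in $i,j$, whereas $\mathbf w_{ij}$ and $f_{ij}$ are symmetric. The direction $\nn$ therefore decouples from the open channel. In the orthonormal basis $(3,-\sqrt{10},-\sqrt5)/\sqrt{24}$, $(0,-1,\sqrt2)/\sqrt3$ of the remaining plane, we find
\begin{equation}
\begin{array}{c|cccccc}
ij&11&13,\,31&12,\,21&33&23,\,32&22\\ \hline
\epsilon_{ij}/Q&0&4&6&8&10&12\\
\sqrt{48}\,\mathbf w_{ij}&(\sqrt{45},0)&(-1,\sqrt{20})&(-\sqrt2,-\sqrt{10})&(-\sqrt5,4)&(-\sqrt{10},\sqrt2)&(-\sqrt{20},-4)
\end{array}
\end{equation}
With $f_{11}=F$, the matrix $N=48\sum_{ij}f_{ij}\mathbf w_{ij}\mathbf w_{ij}^\T$ has entries
\begin{align}
N_{11}&=45F+2f_4+4f_6+5f_8+20f_{10}+20f_{12},\nonumber\\
N_{12}&=-4\sqrt5\,(f_4-f_6+f_8+f_{10}-2f_{12}),\\
N_{22}&=4\,(10f_4+5f_6+4f_8+f_{10}+4f_{12}).\nonumber
\end{align}
The condition $\det N=0$ is Eq.~\eqref{eq:F}. As a check, $Q\to0$ gives $a_T=(15a_++17a_-)/32$. This is the expectation value of $\hat a_T$ in the open channel, since $(\va_1\cdot\vb_1)^2=1/16$.

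For $1/4<Q/\eb<1/(12\lambda^2)$, all closed-channel $f_{ij}$ are negative. Equation~\eqref{eq:det} is then equivalent to
\begin{equation}
F=\min_{\mathbf b\cdot\vv_o=1}\ \sum_{(i,j)\neq o}|f_{ij}|\,(\mathbf b\cdot\vv_{ij})^2.
\end{equation}
Because $|R|$ increases in this range, $F_T$ increases and $F_S$ decreases strictly with $Q$. The two poles in Table~\ref{tab} are thus the only ones in the range.

At collision energy $E=\hbar^2k^2/m$, the closed thresholds are replaced by $\epsilon_{ij}-E$. The open channel has $A_o=\ell-\tan(k\ell+\varphi)/k$, where $\varphi$ is the phase shift. Expanding $k\cot\varphi$ to order $k^2$ on resonance gives the effective range
\begin{equation}
r_\mathrm{eff}=2\ell-\frac{2\hbar^2}{m(a_+-a_-)}\left|\frac{dF}{dE}\right|.
\end{equation}
From Eq.~\eqref{eq:F}, $\eb|dF/dE|$ equals $0.41$ at the triplet resonance and $0.32$ at the singlet resonance. For the magnetic resonance, $F=-R(\delta-E)$ gives $0.31$. These lead to the values quoted in the main text.

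\section{Photon scattering}

Consider linearly polarized light near the $^1\mathrm{S}_0\to{}^3\mathrm{P}_1$ line, of width $\Gamma=2\pi\times182$\,kHz. With the quantization axis along the polarization, the relative strengths of the transitions to $F'=3/2$, $5/2$, and $7/2$ are
\begin{equation}
S_{3/2}=\frac{25/4-m_F^2}{15},\qquad S_{5/2}=\frac{4m_F^2}{35},\qquad S_{7/2}=\frac{49/4-m_F^2}{21}.
\end{equation}
For Rabi frequency $\Omega$ and detunings $D_{F'}$, the light shift is $(\hbar\Omega^2/4)\sum_{F'}S_{F'}/D_{F'}$ and the scattering rate is $(\Gamma\Omega^2/4)\sum_{F'}S_{F'}/D_{F'}^2$. The occupied doublet $m_F=\pm5/2$ does not couple to $F'=3/2$. Therefore
\begin{equation}
Q=\frac{\hbar\Omega^2}4\left(\frac1{15D_{3/2}}-\frac4{35D_{5/2}}+\frac1{21D_{7/2}}\right),\qquad
\Gamma_\mathrm{sc}=\frac{\Gamma\Omega^2}{28}\left(\frac5{D_{5/2}^2}+\frac2{D_{7/2}^2}\right).
\end{equation}
A laser tuned 100\,MHz above the $F'=3/2$ line has $D_{F'}/2\pi\simeq(0.1,\,1.6,\,6.3)$\,GHz \cite{Atkinson}. At $Q=h\times2.9$\,kHz this gives $\Gamma_\mathrm{sc}\simeq1.6\,\mathrm{s}^{-1}$. The highest doublet scatters at about $220\,\mathrm{s}^{-1}$, which corresponds to a width of $2\times10^{-3}$ times its energy. The upper doublets are populated only during collisions, where their decay causes two-body loss. A larger detuning reduces this loss at the cost of a larger $\Gamma_\mathrm{sc}$. The \ket{e} orbital can be dressed in the same way on the $^3\mathrm{P}_0\to{}^3\mathrm{D}_1$ line, which has the same angular structure but is broader and will scatter more.

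\end{document}
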